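# On the space of flip-invariant action functionals for 3D consistent systems of quad-equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boll and Suris constructed a flip-invariant action functional for nine asymmetric 3D consistent systems of quad-equations. We study the converse problem of finding all such functionals, allowing an arbitrary holomorphic Lagrangian on each square. Modulo boundary terms, they form a finite-dimensional space for every system of the ABS list and every rhombic system $H_k^\epsilon$. For Q2, Q3 ($\delta\ne0$), Q4 and the rhombic systems $H_2^\epsilon$ ($\epsilon\neq0$), $H_3^\epsilon$ ($\delta\epsilon\ne0$), we determine this space completely. It has dimension four and is isomorphic to the space of infinitesimal deformations of a tetrahedron equation.

## 1. Introduction

The 3D consistent quad-equations with the tetrahedron property were classified by Adler, Bobenko and Suris in the symmetric case [ABS03] and for type Q [ABS09], and by Boll in general [Boll11].

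Lobb and Nijhoff [LN09] regarded the Lagrangian of such a system as a discrete 2-form. They found that, on solutions, its action is invariant under flips of the quad-surface. Flip invariance was proved for the whole ABS list in [BS10] (see also [XNL11]), and for the nine asymmetric systems of type H⁴ in [BollS11]. Richardson and Vermeeren [RV25a, RV25b] studied four-point 2-forms and clarified the role of branch choices.

The earlier results closest to a converse are the uniqueness of three-point Lagrangians for equations with Kleinian symmetry [XNL11] and the structure theory of three-point 2-forms [BPS14, LN18]. They prescribe the shape of the Lagrangian and rely on the Euler–Lagrange equations.

In the present paper we assume neither, and ask which functionals are flip-invariant for a given system. The results are the following.

- For every system with the tetrahedron property, each deformation of a tetrahedron equation yields a flip-invariant functional. The functionals for which solutions are also critical points are all multiples of one, up to boundary terms (Theorem 4.2). This includes the functional of [BollS11].
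- If both tetrahedron equations are of type Q, the flip-invariant functionals form a finite-dimensional space modulo boundary terms (Theorem 6.1).
- For the five families named in the abstract, the deformations give all flip-invariant functionals, and the dimension is exactly four (Theorem 6.3). This is the main result.

All statements are local in the fields, so branch cuts play no role. We do not compute the dimension for the other systems, except that we show it to be infinite for one trapezoidal system.

Sections 2 and 3 contain the definitions and the required facts on biquadratics and six-tuples. The functionals are constructed in Section 4. In Section 5, flip invariance is converted into differential equations on each face. These are solved in Section 6.

## 2. Biquadratics on a single square

All functions are holomorphic germs. *Quadratic* and *quartic* mean polynomial of degree at most 2 and 4. A function that is "quartic in $y$" may depend arbitrarily on the other variables. A dot denotes the derivative with respect to $x$.

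A quad-equation is $Q(x_1,x_2,x_3,x_4)=0$, with $Q$ irreducible and of degree one in each variable. Write $Q_i=\partial Q/\partial x_i$. The *biquadratics* are
$$Q^{ij}(x_i,x_j)=Q_kQ_l-QQ_{kl},\qquad \{i,j,k,l\}=\{1,2,3,4\}.$$
They are nonzero, and the discriminant $r(x_i)$ of $Q^{ij}$ with respect to $x_j$ does not depend on $j$ [Boll11, Section 2]. A biquadratic $h(x,y)$ is *non-degenerate* if it has no factor $x-\alpha$ or $y-\alpha$ with $\alpha\in\mathbb{CP}^1$.

On solutions we have $Q^{ij}=Q_kQ_l$, and therefore
$$\sum_{j\ne i}\frac{dx_j}{Q^{ij}}=0\quad(x_i\text{ fixed}),\qquad Q^{12}Q^{34}=Q^{13}Q^{24}=Q^{14}Q^{23}.\tag{1}$$
The first relation is Adler's three-leg form, differentiated.

Let $h(x,y)$ be a biquadratic and $r(x)=h_y^2-2hh_{yy}$. For functions $f,p$ defined near a point where $h\neq0$, put
$$p_f=h^2f_{xy},\qquad \langle h,p\rangle_x=hp_{xx}-h_xp_x+h_{xx}p .$$
Direct differentiation gives
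$$h^2\partial_x^3(hf_y)=\langle h,p_f\rangle_x,\qquad \partial_x\langle h,p\rangle_x=hp_{xxx},\qquad h^2\partial_y^3(hf)=\big((h\partial_y)^3-r\,h\partial_y\big)f.\tag{2}$$
The same definitions and formulas apply with $x$ and $y$ exchanged. We call $f$ *admissible* if $p_f$ is a biquadratic polynomial. We write $f\simeq g$ if $f-g$ is a sum of functions of one variable.

**Lemma 2.1.** *Suppose that $r(x)$ is not a square.*

a) *The map $p\mapsto\langle h,p\rangle_x$ sends the biquadratic polynomials onto the quartic polynomials in $y$.*

b) *If $f$ is admissible and $\langle h,p_f\rangle_x=0$, then*
$$f\simeq v(x)\int\frac{dy}{h}+c\log h$$
*with a unique quadratic $v$ and a unique constant $c$. Moreover, $\langle h,p_f\rangle_y=\frac12v\dot r-\dot vr$, and this vanishes only for $v=0$.*

*Proof.* Write $h=\sum x^ih_i(y)$ and $p=\sum x^ip_i(y)$. Then $\langle h,p\rangle_x=2h_0p_2-h_1p_1+2h_2p_0$. Over $\mathbb C(x)$, the polynomial $h$ is irreducible of degree two in $y$, so the $h_i$ have no common zero in $\mathbb{CP}^1$. Their span therefore contains two coprime binary quadratics, and these generate all quartics. This proves a).

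By a), the kernel has dimension four. The functions displayed in b) are admissible and lie in the kernel by (2), since $hf_y=v+ch_y$. If such a function is $\simeq0$, then $(v+ch_y)/h$ does not depend on $x$. Hence it has no pole at either root $y$ of $h$. This gives $v\pm c\sqrt r=0$, so $v=c=0$. Thus these functions fill the kernel.

The term $\log h$ contributes nothing to $\langle h,p_f\rangle_y$, by (2). The other term has $p_f=\dot vh-vh_x$, while $\langle h,h\rangle_y=-r$ and $\langle h,h_x\rangle_y=-\dot r/2$. Finally, $v\dot r=2\dot vr$ with $v\neq0$ would make $r/v^2$ constant. ∎

**Lemma 2.2.** *Let $\langle h,p\rangle_x$ be quartic in $y$ and $\langle h,p\rangle_y$ be quartic in $x$. Put $\pi=\partial_x^3\partial_y^3p$. Then $h^4\pi$ is a polynomial of degree at most seven in each variable. If $r(x)$ is not a square, then $\pi=0$.*

*Proof.* By (2),
$$\pi=\partial_y^3(q_1/h)=\partial_x^3(q_2/h),$$
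with $q_1$ quartic in $y$ and $q_2$ quartic in $x$. This gives the first claim.

Let $r$ be a non-square. The curve $h=0$ has an irreducible component of degree two in $y$. Write it locally as $y=\varphi(x)$, or as $x=\chi(y)$.

By partial fractions, the first expression for $\pi$ shows that its polar part in $y$ along this component is $a(x)(y-\varphi(x))^{-4}$, and that $\pi=0$ if $a=0$. The second expression shows that $x^k\pi\,dx$ has no residue at $x=\chi(y)$ for $k=0,1,2$. Both statements extend from an open piece of the component to all of it, because $\pi$ is rational.

These residues equal $\frac16\partial_y^3(\chi^kq)$, where $q=a(\chi)\chi_y$. Thus $q,\chi q,\chi^2q$ are quadratic polynomials. If $q\neq0$, then $\chi$ is rational, and the squares of its numerator and denominator divide $\chi^2q$ and $q$, respectively. So $\chi$ is a Möbius transformation, which contradicts degree two in $y$. ∎

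## 3. Consistent six-tuples and discrete 2-forms

Consider a 3D consistent six-tuple on the faces of a cube:
$$\begin{aligned}A(x_0,x_1,x_2,x_{12})&=0,&\quad \bar A(x_3,x_{13},x_{23},x_{123})&=0,\\ B(x_0,x_2,x_3,x_{23})&=0,& \bar B(x_1,x_{12},x_{13},x_{123})&=0,\\ C(x_0,x_1,x_3,x_{13})&=0,& \bar C(x_2,x_{12},x_{23},x_{123})&=0.\end{aligned}$$
We always assume the tetrahedron property: solutions also satisfy equations
$$K(x_0,x_{12},x_{13},x_{23})=0,\qquad \bar K(x_1,x_2,x_3,x_{123})=0.$$
The vertices of $K$ are called *black* and those of $\bar K$ *white*.

We use the following facts from [Boll11], as stated in [BollS11, Section 3 and Lemma 4.5]. The polynomials $K,\bar K$ are multi-affine and irreducible. Each edge and each face diagonal belongs to two of the eight equations, and its two biquadratics agree up to a constant factor. We write $h(x,y)$ for any nonzero constant multiple of this biquadratic.

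Two conditions will occur.

- **(N)** The biquadratics of all face diagonals are non-degenerate.
- **(R)** Condition (N) holds, and the discriminants at the black vertices are not squares.

Condition (N) holds for the ABS list and for the rhombic systems $H_k^\epsilon$ of [BollS11, Theorem 3.3a]. Condition (R) holds for the following five families, in the normal forms of [BollS11] where applicable.

| System | Black discriminant, up to a factor |
|---|---|
| $Q_2^\epsilon$ and rhombic $H_2^\epsilon$, $\epsilon\ne0$ | $1+4\epsilon x$ |
| $Q_3^\epsilon$ and rhombic $H_3^\epsilon$, $\delta\epsilon\neq0$ | $x^2-4\delta^2\epsilon^2$ |
| Q4 | a quartic with simple roots |

Fix a solution with finite fields at which no biquadratic vanishes. The nearby solutions form a four-dimensional manifold $X$.

A *2-form* $\mathcal L$ assigns to each face $F$ an arbitrary function $\mathcal L_F$ of its four fields. Faces are oriented as the boundary of the cube, and edges from black to white. Let $\varepsilon_{F,e}=\pm1$ be the incidence signs. We call $\mathcal L$

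- *closed* if $\sum_F\mathcal L_F=0$ on $X$;
- *variational* if, in addition, the gradient of $\sum_F\mathcal L_F$ in the eight fields vanishes on $X$;
- *exact* if, on solutions, $\mathcal L_F=(\Delta f)_F:=\sum_{e\subset F}\varepsilon_{F,e}f_e$, where each $f_e$ is a function of the two fields of the edge $e$.

Closedness is the flip invariance relation of [LN09, BollS11]. If the six-tuple is extended to $\mathbb Z^3$ by reflections, a closed form extends with it and defines a flip-invariant action on quad-surfaces. The action of an exact form is a boundary term.

Two forms are *equivalent* if their difference is exact. For instance, moving a function of an edge or a vertex to another face containing it gives an equivalent form. Our object is
$$\mathcal H=\{\text{closed 2-forms}\}/\{\text{exact 2-forms}\}.$$

Choose two opposite faces as *bottom* and *top*. The other faces are *side faces*, and the edges joining bottom and top are *vertical*. For a bottom vertex $x$, let $y_0$ be its top neighbour, and let $y_1,y_2$ be the top vertices joined to $x$ by face diagonals. Then $(x,y_0,y_1,y_2)$ are coordinates on $X$. The derivative $\partial_x$ is taken with the top fixed. With the top fixed, every bottom field is a Möbius function of $x$.

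**Lemma 3.1.** *The biquadratics joining bottom and top can be scaled so that*
$$Y_x=\sum_{j=0}^2h(x,y_j)\,\partial_{y_j}$$
*annihilates all bottom fields, and $Y_x\otimes\partial_x$ does not depend on the bottom vertex $x$. The three polynomials $h(x,y_j)$ then have the same discriminant $r(x)$. The same scaling works with top and bottom exchanged.*

*Proof.* For one vertical edge $(x,y)$, let $Y$ be the vector field that fixes the bottom and has $Yy=h(x,y)$. Let $Q(x,x',y,y')$ be a side face through this edge, with $h=\kappa Q^{xy}$. By (1), the tensor $Y\otimes\partial_x$ takes the values
$$\kappa Q^{xy},\quad-\kappa Q^{xy'},\quad-\kappa Q^{x'y},\quad\kappa Q^{x'y'}$$
on $dy\otimes dx$, $dy'\otimes dx$, $dy\otimes dx'$, $dy'\otimes dx'$. Continue to the other side faces through the vertical edges, and take these values as the scaled biquadratics. ∎

Let $\mathfrak g_x\subset\mathfrak{sl}_2^{\oplus3}$ be the Lie algebra of vector fields in $(y_0,y_1,y_2)$ generated by $Y_x$ as the value of $x$ varies.

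**Lemma 3.2.** *Assume* (N).

a) *$\mathfrak g_x$ contains the summands $\mathfrak{sl}_2$ acting on $y_1$ and on $y_2$.*

b) *Let $G\ne0$ be a function of the top fields, and let $n_1,n_2\in\mathbb C$. If $G\,h(x,y_1)^{n_1}h(x,y_2)^{n_2}$ depends only on the bottom fields, then $n_1=n_2=0$ and $G$ depends only on $y_0$.*

c) *If a sum $\sum_z\varphi_z(z)$ over the vertices vanishes on $X$, then every $\varphi_z$ is constant.*

*Proof.* a) The quadratics $h(x,\cdot)$ in $y_1$ have no common zero in $\mathbb{CP}^1$. So they lie in no Borel subalgebra, and $\mathfrak g_x$ projects onto the $y_1$-summand.

For $k=0,2$, let $I_k$ be the kernel of the projection of $\mathfrak g_x$ to the $y_k$-summand. If both $I_0$ and $I_2$ project onto the $y_1$-summand, then $[I_0,I_2]$ is that summand.

Otherwise some $I_k$ projects to zero. The $y_1$-projection is then the $y_k$-projection followed by an automorphism of $\mathfrak{sl}_2$. After a Möbius change of $y_k$, all $Y_x$ are tangent to the diagonal $y_k=y_1$.

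One of the eight equations has the form $Q=a+bx'$, where $x'$ is a bottom field and $a,b$ are multi-affine in $(x,y_1,y_k)$. By (1), tangency means $Q^{xy_1}+Q^{xy_k}=0$ on the diagonal. This is the vanishing of the Wronskian of the restrictions of $a$ and $b$. Hence, after possibly exchanging $a$ and $b$,
$$a+\mu(x)b=\lambda(x)(y_k-y_1)$$
with rational $\lambda,\mu$. It follows that $Q^{xy_1}=\pm\lambda(x)\,b(x,y_1,y_1)$. Since $b$ has degree at most one in $x$, this biquadratic is degenerate, contrary to (N). The same argument applies to $y_2$.

b) The hypothesis says that $G\,dy_1^{n_1}dy_2^{n_2}$ is invariant under all $Y_x$. By a), $G$ is annihilated by $\partial_{y_j}$ and by $y_j\partial_{y_j}+n_j$ for $j=1,2$.

c) By b), the sum over the top vertices depends only on $y_0$. Since $y_0$ is an arbitrary top vertex, this sum is constant. The same holds for every face. On a side face, $\varphi_{y_0}+\varphi_{y_1}$ therefore depends only on the bottom, and b) shows that $\varphi_{y_1}$ is constant. ∎

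## 4. Three-leg forms and deformed Lagrangians

We start from a local version of the relation on a single square found in [BS10]; compare [XNL11] and [BollS11, Theorem 4.4].

**Lemma 4.1.** *Near a solution of $Q=0$ at which no biquadratic vanishes, there are functions $\Lambda_{ij}(x_i,x_j)$ such that*
$$\partial_i\partial_j\Lambda_{ij}=1/Q^{ij},\qquad \sum_{i<j}\Lambda_{ij}=WQ^2,\qquad W\neq0.$$
*They can be chosen holomorphic in the coefficients of $Q$.*

*Proof.* Take double primitives of the $1/Q^{ij}$, and let $S$ be their sum. By (1), the restriction of $\partial_iS$ to $Q=0$ depends only on $x_i$. Subtract a primitive of this function for each $i$, and then a constant. The new sum vanishes on $Q=0$ together with its gradient, so it equals $WQ^2$. On $Q=0$ we have $2WQ_1Q_2=1/Q^{12}$, so $W\ne0$. Every step is holomorphic in the coefficients. ∎

Apply the lemma to $K$. Its six pairs of vertices are the black diagonals of the six faces, so we obtain a variational 2-form $\Lambda=(\Lambda_F)$. For any multi-affine polynomial $P$ in the black fields, define
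$$\mathcal L^P_F=\frac{d}{dt}\Big|_{t=0}\Lambda_F(K+tP).$$
This is linear in $P$. It is an admissible function of the black diagonal $(x,x')$ of $F$: for $h=K^{xx'}$ we have
$$p_{\mathcal L^P_F}=-\frac{d}{dt}\Big|_{t=0}(K+tP)^{xx'},\qquad\text{and}\qquad \sum_F\mathcal L^P_F=2WPK+O(K^2).\tag{3}$$
The deformation $K+tP$ is not required to come from a deformation of the six-tuple.

**Theorem 4.2.** *For every 3D consistent six-tuple with the tetrahedron property, all the forms $\mathcal L^P$ are closed. Every variational 2-form is equivalent to a constant multiple of $\Lambda$.*

*Proof.* The first claim follows from (3).

For the second, we begin as in [LN18]. Let $\mathcal L$ be variational. A vertex $z$ and its neighbours $z_1,z_2,z_3$ are coordinates on $X$. The derivatives $\partial_z\mathcal L_F$ on the three faces at $z$ depend on $(z,z_1,z_2)$, $(z,z_2,z_3)$ and $(z,z_3,z_1)$, and their sum is zero. Hence they equal $m_1-m_2$, $m_2-m_3$, $m_3-m_1$, with $m_j=m_j(z,z_j)$. Doing this at all vertices gives, on solutions,
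$$d\mathcal L_F=\sum_{e\subset F}\varepsilon_{F,e}\theta_e,$$
where $\theta_e$ is a 1-form in the two fields of $e$. Write $d\theta_e=w_e\,dx\wedge dy/h$.

On a face $Q=0$ with cyclically numbered vertices, put $\eta_i=Q_i\,dx_i$. Then $\sum\eta_i=0$ and
$$\frac{dx_i\wedge dx_j}{Q^{ij}}=\frac{\eta_i\wedge\eta_j}{Q_1Q_2Q_3Q_4}.$$
The only linear relation among the four forms of the edges is $(\eta_1+\eta_3)\wedge(\eta_2+\eta_4)=0$. Since $\sum\varepsilon_{F,e}d\theta_e=0$, the four functions $w_e$ on a face agree up to fixed nonzero factors. They are therefore constant, and if one of the twelve $w_e$ vanishes, all do. In that case $\theta_e=df_e$, and $\mathcal L-\Delta f$ consists of constants with sum zero, so $\mathcal L$ is exact.

For $\Lambda$ we can take $m_j=0$ at the white vertices, while at a black vertex some $m_j$ depends on $z_j$. Thus $w_e\neq0$ for $\Lambda$. Subtracting a multiple of $\Lambda$ from $\mathcal L$ completes the proof. ∎

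The flip relation of [BollS11] is a sum of four relations whose gradients vanish on solutions. The 2-form constructed there is thus variational, and so it is equivalent to a multiple of $\Lambda$.

## 5. Differential consequences of flip invariance

We use Bol's lemma [Bol49]. If $x'$ is a Möbius function of $x$ and $J=\partial x'/\partial x$, then
$$\partial_x^{2k+1}(J^{-k}f)=J^{k+1}\partial_{x'}^{2k+1}f .$$
Only the cases $k=1,2$ are needed.

Fix a bottom and a top. For a function $f$ on $X$, define
$$Df=\partial_x^3(Y_xf)\,dx^2 .$$
This is a quadratic differential along the curves on which the top is fixed. By Lemma 3.1 and Bol's lemma, it does not depend on the bottom vertex $x$. The operator $D$ annihilates functions of the bottom. It also annihilates functions of the top, because $Y_x$ is quadratic in $x$.

Let $\bar D$ be the same operator with top and bottom exchanged. Put $\omega_x=dy_j/h(x,y_j)$ along the curves on which the bottom is fixed; this does not depend on $j$. Define $\omega_y$ similarly for a top vertex $y$. By (2),
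$$\bar Df=\big((Y_x^3-rY_x)\partial_xf\big)\,\omega_x^2 .$$
For a function $f(x,y)$ of an edge or face diagonal joining bottom and top, (2) gives
$$Df=\langle h,p_f\rangle_x\,\omega_y^2,\qquad \bar Df=\langle h,p_f\rangle_y\,\omega_x^2.\tag{4}$$

Now consider a side face with vertical edges $(x,y)$ and $(x',y')$, in the coordinates $(x,y,y')$. Let $\mathfrak g$ be the projection of $\mathfrak g_x$ to the variables $y,y'$. It acts by Lie derivatives on the space $M$ of densities $m(y,y')\,dy'^{\,n}$ on a small polydisc. The element $Y=Y_x$ acts as
$$\nabla=Y_x+n\,\partial_{y'}h(x,y')=h(x,y')^{-n}\circ Y_x\circ h(x,y')^n .$$
For a function $a(x,y,y')$, put $\hat Y(x)=(Y,\nabla a)\in\mathfrak g\ltimes M$. Then
$$[\hat Y,[\hat Y,\partial_x\hat Y]]-r\,\partial_x\hat Y+\tfrac12\dot r\,\hat Y=\big(0,(\nabla^3-r\nabla)\partial_xa\big).\tag{5}$$

To see this, first check $[Y,[Y,\dot Y]]=r\dot Y-\frac12\dot rY$ directly for each component $h\partial_y$ of $Y$. Then, for fixed $x$, apply the automorphism $(Z,m)\mapsto(Z,m-Za)$. It fixes $M$ and sends $\hat Y$ and $\partial_x\hat Y$ to $(Y,0)$ and $(\dot Y,\nabla\partial_xa)$.

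Cubic relations of this kind also define the prolongation algebra of the Krichever–Novikov equation [IM02]. We need no results about that algebra.

**Lemma 5.1.** *Assume* (N).

a) *Let $n\in\{1,2\}$. If $\partial_x^3\nabla a=0$ and $(\nabla^3-r\nabla)\partial_xa=0$, then*
$$a=m(y,y')+k(x,x')\,h(x,y')^{-n}+\lambda\,\partial_{y'}\log h(x,y'),$$
*where $\lambda$ is a constant that vanishes for $n=2$.*

b) *Let $\ell$ be a function on the face with $D\ell=\rho(y)\omega_y^2$ and $\bar D\ell=\sigma(x)\omega_x^2$. Then $\ell$ equals $\lambda\log h(x,y')$ plus a sum of edge functions.*

*Proof.* a) Here $\hat Y$ is quadratic in $x$. Let $\hat{\mathfrak g}$ be the Lie algebra generated by its three coefficients, and put $M_0=\hat{\mathfrak g}\cap M$. This is a $\mathfrak g$-submodule of $M$. We show that it is zero.

For fixed $x$, the elements of $\hat{\mathfrak g}$ on which $\operatorname{ad}\hat Y$ acts locally finitely form a subalgebra. It contains $\hat Y$. By (5), whose right side is zero, it contains $\partial_x\hat Y$. The derivative of (5) shows that it contains $((\operatorname{ad}\hat Y)^2-r)\partial_x^2\hat Y$, and hence $\partial_x^2\hat Y$. So it is all of $\hat{\mathfrak g}$, and every $Y_x$ acts locally finitely on $M_0$.

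We now use a standard argument, cf. [Kac90, Chapter 3]. If $Z,Z'\in\mathfrak g$ act locally finitely, so does $e^{tZ}Z'e^{-tZ}=e^{t\operatorname{ad}Z}Z'$. Hence such elements span a subalgebra, which must be $\mathfrak g$. By the Poincaré–Birkhoff–Witt theorem, $M_0$ is a sum of finite-dimensional submodules.

By Lemma 3.2, $\mathfrak g=\mathfrak a\oplus\mathfrak{sl}_2$. Here $\mathfrak a\neq0$ acts on $y$, and $\mathfrak{sl}_2$ acts by
$$Z_0=\partial_{y'},\qquad Z_1=y'\partial_{y'}+n,\qquad Z_2=y'^2\partial_{y'}+2ny'.$$
In a finite-dimensional submodule $Z_0$ is nilpotent, so all its elements are polynomials in $y'$. But $Z_2$ raises the degree of every nonzero polynomial. Thus $M_0=0$.

Consequently $\hat{\mathfrak g}$ is the graph of a cocycle $c:\mathfrak g\to M$, with
$$c([Z,Z'])=Zc(Z')-Z'c(Z),\qquad \nabla a=c(Y_x).$$
Subtracting a function $m(y,y')$ from $a$ changes $c$ by a coboundary. In this way we arrange $c(Z_0)=0$. Then $c(Z_1)$ does not depend on $y'$, and subtracting $m=c(Z_1)/n$ gives $c(Z_1)=0$ as well.

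The cocycle identity now shows that $c$ vanishes on $\mathfrak a$, that $c(Z_2)$ is constant, and that $(n-1)c(Z_2)=0$. For $n=2$ we get $\nabla a=0$. For $n=1$ we get
$$\nabla a=\lambda\,\partial_{y'}^2h(x,y')=\lambda\nabla\partial_{y'}\log h(x,y').$$
The kernel of $\nabla$ consists of the functions $k(x,x')h(x,y')^{-n}$. This proves a).

b) For $n=1$ we have $\nabla\partial_{y'}=\partial_{y'}Y_x$, so a) applies to $a=\partial_{y'}\ell$. By (1), $k(x,x')/h(x,y')$ is the $y'$-derivative of a function of $(x,x')$. Integration in $y'$ gives the claim. ∎

We say that a differential *belongs to* a side face or a vertical edge if it has the form $a\,dx^n$, where $x$ is a bottom vertex of that face or edge and $a$ depends only on its fields.

**Lemma 5.2.** *Assume* (N), *and let $n\neq0$. If four differentials of order $n$ belong to the four vertical edges and have sum zero, then each of them vanishes.*

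*Proof.* First let a differential belong to two opposite side faces $F,\bar F$. Write it as $a\,dx^n=\bar a\,dx'^{\,n}$, with adjacent $x\in F$ and $x'\in\bar F$. Let $y$ be the top neighbour of $x$. Then $\bar a\,h(x',y)^n=a\,h(x,y)^n$ depends only on $F$. Lemma 3.2b, with $F$ as bottom and $y$ as its vertex, gives $\bar a=0$.

The sum of the differentials on two adjacent vertical edges belongs to two opposite faces, so it vanishes. Each summand then also belongs to two opposite faces, and vanishes too. ∎

**Lemma 5.3.** *Assume* (N), *and let $\mathcal L$ be closed. There are functions $f_e$ on the vertical edges such that $D(\mathcal L-\Delta f)_F=0$ for all $F$.*

*Proof.* We may take $A$ as the top. The differentials $a_F=D\mathcal L_F$ belong to the side faces and satisfy
$$a_B+a_{\bar B}+a_C+a_{\bar C}=0.\tag{6}$$

We eliminate $B$ and $\bar B$ by a second operator. In its definition, $Y_x$, $\partial_x$ and the last factor $dx^2$ refer to $B$ as bottom. Let $\tau,\bar\tau$ be nonvanishing quadratic differentials belonging to $B,\bar B$. For $x\in B$, put
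$$\tilde Da=\partial_x^3\Big(\frac{\tau}{\bar\tau}\,Y_x\Big(\frac a\tau\Big)\Big)\,\bar\tau\otimes dx^2 .$$
This does not depend on $\tau$ or $\bar\tau$, nor, by Bol's lemma, on $x$. Clearly $\tilde Da_B=0$.

Take $x=x_0$, $y'=x_{13}$, $\bar\tau=dy'^2$ and $\tau=\bar\tau/h(x,y')^2$. By (1), $\tau$ belongs to the edge $(x_0,x_3)$. For $a=\hat a\,\bar\tau$ and $n=2$, we obtain
$$\tilde Da=\partial_x^3(\nabla\hat a)\,\bar\tau\otimes dx^2.$$
Since $\nabla$ is quadratic in $x$, this gives $\tilde Da_{\bar B}=0$.

Applying $\tilde D$ to (6), we find
$$\tilde Da_C=G\,dx_{13}^2\otimes dx_0^2=\bar G\,dx_{123}^2\otimes dx_2^2,$$
where $G$ is a function on $C$ and $\bar G$ is a function on $\bar C$. By (1) for the faces $\bar B$ and $A$,
$$G\,h(x_{12},x_{13})^2\,h(x_{12},x_0)^2=\text{const}\cdot\bar G\,h(x_{12},x_{123})^2\,h(x_{12},x_2)^2 .$$
The right side depends only on $\bar C$. Lemma 3.2b, with $\bar C$ as bottom and $x_{12}$ as its vertex, gives $G=0$.

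Thus $\partial_x^3\nabla\hat a_C=0$. Exchanging the roles of $B$ and $\bar B$ gives $\partial_{y'}^3\big(h(x,y')^3\partial_x\hat a_C\big)=0$, where $\partial_{y'}$ is taken with $B$ fixed. By (2), this is $(\nabla^3-r\nabla)\partial_x\hat a_C=0$. Lemma 5.1a now yields
$$a_C=m(x_1,x_{13})\,\bar\tau+k(x_0,x_3)\,\tau .$$

By symmetry, each $a_F$ is a sum of differentials belonging to its two vertical edges. By (6) and Lemma 5.2, the two contributions of each edge cancel. So $a_F=\sum\varepsilon_{F,e}b_e$, summed over the vertical edges of $F$. It remains to solve $Df_e=b_e$, which is done by quadratures. ∎

Apply Lemma 5.3 to both $D$ and $\bar D$, obtaining edge functions $f_e$ and $\bar f_e$. Put
$$g_e=\bar f_e-f_e,\qquad \pi_e=\partial_x^3\partial_y^3\,p_{g_e}.$$

**Lemma 5.4.** *Assume* (N). *Each $p_{g_e}$ satisfies the hypothesis of Lemma 2.2. If $\pi_e=0$ on the four vertical edges, then $\mathcal L$ can be changed by an exact form supported on these edges so that, on every side face,*
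$$D\mathcal L_F=\rho_1(y)\,\omega_y^2+\rho_2(y')\,\omega_{y'}^2,\qquad \bar D\mathcal L_F=\sigma_1(x)\,\omega_x^2+\sigma_2(x')\,\omega_{x'}^2,\tag{7}$$
*with quartic polynomials $\rho_i,\sigma_i$.*

*Proof.* Let $\ell=(\mathcal L-\Delta f)_F$. Then $Y_x\ell$ is quadratic in $x$. For $n=0$ and $a=\ell$, the left side of (5) is therefore quartic in $x$, since its terms of degree five cancel. So $\bar D\ell/\omega_x^2$ is quartic in $x$.

On the other hand, $\bar D\ell=\bar D(\Delta g)_F$. Write $\beta_e=\langle h,p_{g_e}\rangle_y$, and let $e,e'$ be the vertical edges of $F$. Since $\omega_{x'}=J^{-1}\omega_x$, the function $\beta_e\pm J^{-2}\beta_{e'}$ is quartic in $x$. Bol's lemma gives
$$\partial_x^5\beta_e\,dx^3\pm\partial_{x'}^5\beta_{e'}\,dx'^3=0.$$
By Lemma 5.2, $\beta_e$ is quartic in $x$. Exchanging top and bottom shows that $\langle h,p_{g_e}\rangle_x$ is quartic in $y$.

If $\pi_e=0$, write $g_e=g_1+g_2$, with $p_{g_1}$ quadratic in $x$ and $p_{g_2}$ quadratic in $y$. By (2), $\langle h,p_{g_1}\rangle_x$ depends only on $y$. It is quartic, being the difference of $\langle h,p_{g_e}\rangle_x$ and $\langle h,p_{g_2}\rangle_x$. Likewise $\langle h,p_{g_2}\rangle_y$ is a quartic polynomial in $x$. Subtract the exact form with edge functions $f_e+g_1=\bar f_e-g_2$. Then (7) follows from (4). ∎

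## 6. Classification of flip-invariant action functionals

**Theorem 6.1.** *Under condition* (N), *the space $\mathcal H$ is finite-dimensional.*

*Proof.* We show that a closed form satisfying finitely many linear conditions is exact. All choices below are made linearly in $\mathcal L$.

By Lemmas 2.2 and 5.4, the vanishing of $\pi_e$ on all twelve edges is a finite set of conditions. So is the vanishing of all the quartics in (7), for the three directions. Lemma 5.1b then writes each $\mathcal L_F$ as $\lambda_F\log h$ plus edge functions. Impose $\lambda_F=0$.

Let $a_e$ be the sum of the two functions on the edge $e$, so that $\sum a_e=0$ on $X$. Lemma 5.2 gives $Da_e=\bar Da_e=0$. Hence $a_e$ is admissible, by (2) and (4). Impose the finitely many conditions $p_{a_e}=0$. The form is now equivalent to one made of functions of single vertices, and it is exact by Lemma 3.2c. ∎

From now on we assume (R). Let $\Gamma$ be a curve on which the black fields are fixed. By (1), the biquadratics of the three edges $e=(x,y)$ at a black vertex $x$ can be scaled so that the forms $dy/h(x,y)$ coincide on $\Gamma$. Call the common form $\nu_x$, and put $u_e=\int dy/h(x,y)$.

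If $e,e'$ are the two edges at $x$ in a face with black diagonal $(x,x')$, then (1) gives, on solutions,
$$u_e-u_{e'}\simeq\kappa\int\frac{dx'}{h(x,x')},\qquad\kappa\neq0,\tag{8}$$
as functions of $x$ and $x'$. We call a function of a black diagonal *trivial* if it is
$$\simeq v(x)\int \frac{dx'}{h}+w(x')\int\frac{dx}{h}$$
with quadratic $v,w$. Trivial functions are admissible.

**Lemma 6.2.** *Let $\sum_Ff_F+\sum_ea_e=0$ on $X$, where the $f_F$ are admissible functions of the black diagonals and the $a_e$ are arbitrary edge functions. Then, for $e=(x,y)$ with $x$ black,*
$$a_e\simeq v_e(x)u_e+c_e\log h(x,y),$$
*with quadratic $v_e$ and constant $c_e$. Moreover:*

- *the $v_e$ have sum zero at each black vertex;*
- *the $c_e$ have sum zero at each vertex;*
- *the omitted functions of one variable have constant sum at each white vertex.*

*Proof.* Apply $D$ with $e$ vertical. By (4), each nonzero $Df_F$ has the form $\rho(z)\omega_z^2$, where $z$ is a black top vertex. So it belongs to the vertical edge at $z$.

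If $y$ is on top, Lemma 5.2 gives $\langle h,p_{a_e}\rangle_x=0$. If $x$ is on top, it shows that $\langle h,p_{a_e}\rangle_y$ depends only on $x$. By (2), $a_e$ is admissible, and Lemma 2.1b gives its form.

Let $\varphi_y$ be the sum of the functions of one variable at the white vertex $y$. Along $\Gamma$ we have
$$\sum_{x}\Big(\sum_{e\ni x}v_e(x)\Big)\nu_x+\sum_ec_e\,d\log h_e+\sum_yd\varphi_y=0.\tag{9}$$

The forms $d\varphi_y$ are rational. To see this, evaluate (9) on the vector field $\sum_{j=1}^3h(x_0,x_j)\partial_{x_j}$, which is tangent to $\Gamma$. Freeze $x_3$ and $x_{123}$ at generic values. Then $x_2$ is a Möbius function of $x_1$, and
$$h(x_0,x_1)\,\varphi_{x_1}'(x_1)+h(x_0,x_2)\,\varphi_{x_2}'(x_2)$$
is rational in $(x_0,x_1)$. Since $h(x_0,x_1)$ is not a product of functions of one variable, the two coefficients are generically linearly independent as functions of $x_0$. Two values of $x_0$ therefore determine $\varphi'_{x_1}$ rationally. The other white vertices are treated in the same way.

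Thus (9) holds on the whole of a generic $\Gamma\cong\mathbb{CP}^1$. The possible poles are the two poles of each $\nu_x$ and finitely many points $y=\text{const}$, including $y=\infty$. These points are distinct, for the following reasons.

- In terms of a common neighbour of $x$ and $x'$, the poles of $\nu_x$ and $\nu_{x'}$ are the roots of $h(x,\cdot)$ and $h(x',\cdot)$. They move with $x$ and $x'$ independently.
- Every white field is a Möbius function of a neighbour of $x$, with coefficients depending only on two other black fields. So its values at the poles of $\nu_x$ move with $x$.
- If $y=\alpha$ and $y'=\alpha'$ were the same point for distinct white vertices, the face polynomial containing both would vanish identically at these values. Then $y-\alpha$ would divide $h(x,y)$, contrary to (R).

The residues of (9) at the poles of $\nu_x$ are
$$\pm r(x)^{-1/2}\sum_{e\ni x}v_e(x)+\sum_{e\ni x}c_e,$$
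so both sums vanish. The form $d\varphi_y$ has at most a simple pole, at $y=\infty$, with residue $2\sum_{e\ni y}c_e$. By the residue theorem, this sum and $d\varphi_y$ both vanish. ∎

Let $T$ be the space of infinitesimal Möbius transforms of $K$. It is spanned by the multi-affine polynomials $vK_x-\frac12\dot vK$, where $x$ is a black vertex and $v(x)$ is quadratic. We can now state the main result.

**Theorem 6.3.** *Assume* (R). *Every closed 2-form is equivalent to $\mathcal L^P$ for some multi-affine polynomial $P$, and $\mathcal L^P$ is exact if and only if $P\in T$. Moreover, $\dim T=12$, so that*
$$\mathcal H\cong\{\text{multi-affine polynomials in the black fields}\}/T,\qquad \dim\mathcal H=4.$$

*Proof.* **Step 1: reduction to functions of two fields.** Let $\mathcal L$ be closed, and regard a given face $F$ as a side face. By Lemmas 2.2 and 5.4, we may assume (7). Label the vertices so that $x,y'$ are black and $x',y$ are white.

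By Lemma 2.1a and (4), subtracting a suitable admissible function of $(x',y')$ removes $\sigma_2$, and otherwise changes only $\rho_2$. Subtracting a suitable admissible function of $(x,y')$ then removes $\rho_2$, and otherwise changes only $\sigma_1$. Lemma 5.1b applies to the remainder. Since $\log h$ is admissible, we obtain on every face
$$\mathcal L_F=f_F+\text{edge functions},$$
where $f_F$ is an admissible function of the black diagonal.

**Step 2: elimination of the edge functions.** Apply Lemma 6.2 to the sums $a_e$ of the edge functions.

Since the $v_e$ have sum zero at each black vertex, the terms $v_eu_e$ can be distributed over the faces as expressions $v(u_e-u_{e'})$. By (8), these are trivial functions of black diagonals.

The numbers $c_e$ form a 1-cycle on the surface of the cube, so $c_e=\sum_F\gamma_F\varepsilon_{F,e}$ for some constants $\gamma_F$. By (1), each sum $\sum_{e\subset F}\varepsilon_{F,e}\log h_e$ is constant on solutions. The functions of a single white vertex also add up to constants.

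Hence $\mathcal L$ is equivalent to a form $(f_F)$ consisting only of admissible functions of the black diagonals.

**Step 3: $\dim\mathcal H\le4$.** For such a closed form and a black diagonal $(x,x')\subset F$, put
$$\rho_{F,x}(x)=\langle h,p_{f_F}\rangle_{x'}.$$
Apply $D$ with $x$ on top and use Lemma 5.2. This shows that the three quartics $\rho_{F,x}$ at $x$ agree up to nonzero constant factors.

Let $E_{x,v}$ be the exact form with functions $v(x)u_e$ on the three edges at $x$. By (8), it consists of nonzero multiples of $v(x)\int dx'/h$ on the three diagonals at $x$. By Lemma 2.1b, its quartics $\rho_{F,x}$ fill a three-dimensional space as $v$ varies. So, after imposing two linear conditions and subtracting some $E_{x_0,v}$, we may assume $\rho_{F,x_0}=0$.

By Lemma 2.1b, on each diagonal $(x_0,x')$ we then have
$$f_F\simeq w(x')\int\frac{dx_0}{h}+c_F\log h.$$
Subtracting forms of the type $E_{x',w}$ removes the first term on all three diagonals. Now $\rho_{F,x'}$ vanishes on one diagonal at each black vertex, hence on all. Lemma 2.1b gives $f_F\simeq c_F\log h$ on all six faces.

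The second relation in (1), applied to $K$, provides two closed *logarithmic forms*. The first has coefficients $c_A=c_{\bar A}=1$, $c_B=c_{\bar B}=-1$, $c_C=c_{\bar C}=0$. The second is obtained by exchanging $B$ and $C$. Subtract multiples of them so that $c_{\bar B}=c_{\bar C}=0$.

Exponentiate the closure relation. It says that
$$G(x_{13},x_{23})\,h(x_0,x_{13})^{c_C}\,h(x_0,x_{23})^{c_B}$$
depends only on the face $A$, where $\log G\simeq c_{\bar A}\log h(x_{13},x_{23})$. By Lemma 3.2b, $c_B=c_C=0$ and $G$ is constant. A non-degenerate $h$ is not a product of functions of one variable. So $c_{\bar A}=0$, and then $c_A=0$. What remains is exact, by Lemma 3.2c. Hence $\dim\mathcal H\le2+2$.

**Step 4: if $\mathcal L^P$ is exact, then $P\in T$.** In this case each $\mathcal L^P_F$ is a sum of functions on the edges of $F$. Apply Lemma 6.2 to this relation on a single face. As in Step 2, it shows that $\mathcal L_F^P$ is trivial.

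Consider the deformation of $K$ by $vK_x-\frac12\dot vK$. It leaves unchanged, to first order, the biquadratics that do not contain $x$. For those that do, (3) gives $p=\dot vh-vh_x$, which corresponds to the function $v(x)\int dx'/h$.

So we can change $P$ by an element of $T$ such that all $\mathcal L^P_F$ remain trivial and, at each black vertex $x$, the coefficient $v(x)$ vanishes on one diagonal. The proportionality of the $\rho_{F,x}$ and Lemma 2.1b then give $\mathcal L_F^P\simeq0$ for all $F$.

By Lemma 3.2c, $\sum_F\mathcal L^P_F$ vanishes identically as a function of four independent black fields. By (3), $P$ vanishes on $K=0$, so $P=cK$. The first formula in (3) now gives $0=-2cK^{xx'}$. Hence the modified $P$ is zero, as required.

**Conclusion.** The multi-affine polynomials form a space of dimension 16, and $\dim T\le12$. By Step 4, the map $P\mapsto[\mathcal L^P]$ has rank at least four. By Step 3, it is surjective and has rank exactly four. Its kernel has dimension 12 and therefore equals $T$. ∎

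**Remark (an explicit basis).** For $Q_3^\epsilon$ and rhombic $H_3^\epsilon$ with $\delta\epsilon\neq0$, denote the black fields by $z_1,\dots,z_4$. Then
$$K=a(z_1z_2+z_3z_4)+b(z_1z_4+z_2z_3)+c(z_1z_3+z_2z_4)+d,\qquad abcd\ne0 .$$
The quartics $\frac12v\dot r-\dot vr$ span $1,x,x^3$. The form $\Lambda$ has $\rho=-r$, which supplies $x^2$. For $P=z_1z_2z_3z_4$, formula (3) gives, on the diagonal $(z_1,z_2)$,
$$\frac{\partial^2\mathcal L^P_F}{\partial z_1\partial z_2}=\frac{z_1z_2(az_1z_2+d)}{(K^{12})^2},$$
and similarly on the other diagonals. The corresponding quartic $\rho$ has leading term $2abc\,z_1^4$. By Step 3, the form $\Lambda$, this form $\mathcal L^P$ and the two logarithmic forms are a basis of $\mathcal H$. Only the multiples of $[\Lambda]$ have variational representatives.

**Remark (condition (N) cannot be dropped from Theorem 6.1).** Take the system of [BollS11, Theorem 3.3b] with $k=1$. Two opposite faces $C,\bar C$ are of type Q. They are joined by trapezoidal equations
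$$(x-x')(y-y')=\text{const}\cdot(1-\epsilon^2yy'),\qquad x,x'\in C,\quad y,y'\in\bar C .$$
Every function $G(x_1-x_0,x_3-x_0)$ is thus also a function on $\bar C$. So $\mathcal L_C=G$, $\mathcal L_{\bar C}=-G$, with zero on the other faces, is a closed form.

If this form is exact, then $\tilde DDG=0$, with the operators from the proof of Lemma 5.3, whose definitions do not require (N). The principal symbol of $\tilde DD$ is a product of symbols of nonzero vector fields, each of which fixes an edge of $C$. None of them annihilates both differences. For fixed $x_0$, the operator therefore acts on $G$ as a nonzero linear differential operator, and its image is infinite-dimensional. Hence $\dim\mathcal H=\infty$ for this system.

## References

[ABS03] V. E. Adler, A. I. Bobenko, Yu. B. Suris, *Classification of integrable equations on quad-graphs. The consistency approach*, Comm. Math. Phys. **233** (2003), 513–543.

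[ABS09] V. E. Adler, A. I. Bobenko, Yu. B. Suris, *Discrete nonlinear hyperbolic equations. Classification of integrable cases*, Funct. Anal. Appl. **43** (2009), 3–17.

[BS10] A. I. Bobenko, Yu. B. Suris, *On the Lagrangian structure of integrable quad-equations*, Lett. Math. Phys. **92** (2010), 17–31.

[Bol49] G. Bol, *Invarianten linearer Differentialgleichungen*, Abh. Math. Sem. Univ. Hamburg **16** (1949), 1–28.

[Boll11] R. Boll, *Classification of 3D consistent quad-equations*, J. Nonlinear Math. Phys. **18** (2011); arXiv:1009.4007.

[BPS14] R. Boll, M. Petrera, Yu. B. Suris, *What is integrability of discrete variational systems?*, Proc. R. Soc. A **470** (2014), 20130550.

[BollS11] R. Boll, Yu. B. Suris, *On the Lagrangian structure of 3D consistent systems of asymmetric quad-equations*, arXiv:1108.0016.

[IM02] S. Igonin, R. Martini, *Prolongation structure of the Krichever–Novikov equation*, arXiv:nlin/0208006.

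[Kac90] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[LN09] S. Lobb, F. W. Nijhoff, *Lagrangian multiforms and multidimensional consistency*, J. Phys. A **42** (2009), 454013.

[LN18] S. Lobb, F. W. Nijhoff, *A variational principle for discrete integrable systems*, SIGMA **14** (2018), 041.

[RV25a] J. J. Richardson, M. Vermeeren, *Discrete Lagrangian multiforms for ABS equations I: quad equations*, SIGMA **21** (2025), 058.

[RV25b] J. J. Richardson, M. Vermeeren, *Discrete Lagrangian multiforms for ABS equations II: tetrahedron and octahedron equations*, SIGMA **21** (2025), 059.

[XNL11] P. Xenitidis, F. W. Nijhoff, S. Lobb, *On the Lagrangian formulation of multidimensionally consistent systems*, Proc. R. Soc. A **467** (2011); arXiv:1008.1952.
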